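\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal{CC}^d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The spectrum of typical convex functions]{The multifractal spectrum of typical convex functions via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

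\begin{document}

\begin{abstract}
Buczolich and Seuret determined the singularity spectrum of the typical (in the sense of Baire) continuous convex function on $[0,1]^d$. Its pointwise H\"older exponent is $0$ on the boundary and lies in $[1,2]$ in the interior, and each value $h\in[1,2]$ is taken on a set of Hausdorff dimension $d+h-2$, which is the largest possible for a convex function. We give a short, self-contained proof of these results. The upper estimate comes from a telescoping sum of second differences. A single third difference both excludes the exponents above $2$ and locates the points needed for the lower estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to give an elementary proof of the two main theorems of Buczolich and Seuret \cite{BS} on the pointwise regularity of convex functions. Throughout, $d\geq1$ and $Q=[0,1]^d$. We begin with the notions involved.

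\begin{definition}\label{defexp}
Let $f:Q\to\R$ be bounded, $\xx\in Q$ and $h\geq0$. We write $f\in C^h(\xx)$ when some polynomial $P$ of degree at most $h$ satisfies
\[
f(\yy)=P(\yy-\xx)+O(|\yy-\xx|^h)\qquad\text{as }\yy\to\xx,\ \yy\in Q.
\]
The supremum $h_f(\xx)\in[0,+\infty]$ of all such $h$ is called the pointwise H\"older exponent of $f$ at $\xx$.\footnote{This is the usual convention on the degree of $P$. The definition printed in \cite{BS} asks for a degree less than $[h]$, but the proofs there follow the usual convention.}
\end{definition}

Discarding terms of $P$ shows that $f\in C^h(\xx)$ whenever $0\leq h<h_f(\xx)$.

\begin{definition}
Put
\[
E_f(h)=\{\xx\in Q:h_f(\xx)=h\},\qquad E_f^{\leq}(h)=\{\xx\in Q:h_f(\xx)\leq h\}.
\]
The function $d_f(h)=\dim E_f(h)$ is called the singularity spectrum of $f$. Here $\dim$ is the Hausdorff dimension, with $\dim\emptyset=-\infty$.
\end{definition}

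Let $\CC$ be the complete metric space of continuous convex functions on $Q$, with the distance given by the supremum norm $\|\cdot\|$. The first theorem applies to all of its elements.

\begin{theorem}[\cite{BS}]\label{thupper}
Every $f\in\CC$ satisfies
\[
d_f(h)\leq
\begin{cases}
d-1&\text{if }0\leq h<1,\\
d+h-2&\text{if }1\leq h\leq2,\\
d&\text{if }h>2.
\end{cases}
\]
\end{theorem}

The second one describes the typical element.

\begin{theorem}[\cite{BS}]\label{thtypical}
There is a dense $G_\delta$ set $\cG\subset\CC$ such that every $f\in\cG$ satisfies $E_f(0)=\partial Q$ and
\[
d_f(h)=
\begin{cases}
d-1&\text{if }h=0,\\
d+h-2&\text{if }1\leq h\leq2,\\
-\infty&\text{for all other }h\in[0,+\infty].
\end{cases}
\]
\end{theorem}

Our proof also shows that the Hausdorff measure $\cH^{d+h-2}(E_f(h))$ is positive for all $f\in\cG$ and $h\in[1,2]$.

Theorem \ref{thtypical} is one of several results on typical objects defined on the cube. The typical spectrum equals $h$ on $[0,1]$ for monotone continuous functions of one variable \cite{BN}, it equals $h$ on $[0,d]$ for Borel measures \cite{BSmeas}, and it equals $d-1+h$ on $[0,1]$ for continuous functions increasing in each variable \cite{BSmon}. Convex hulls of typical continuous functions are treated in \cite{Bhull}. The differentiability of typical convex bodies and functions is much older, see \cite{Gruber,KN}; we shall not need it.

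The only earlier proof of Theorem \ref{thtypical} known to us is that of \cite{BS}, which passes from $f$ to its derivatives. Its upper estimate combines a study of directional exponents, Marstrand's slicing theorem and the bound for monotone functions from \cite{BN}. Its lower estimate applies a series of propositions from \cite{BSmon} to $\partial_1f$ and transfers the conclusions back to $f$. Differentiability, the boundary and the exponents above $2$ are handled by separate residual sets.

We use only the values of $f$, and only one residual set. The argument has three steps.
\begin{itemize}
\item At infinitely many scales $2^{-n}$, a typical $f$ is very close, away from the boundary, to a smooth function plus a piecewise affine one with creases on the hyperplanes $x_1\in2^{-n}\Z$. A third difference taken across a crease bounds $h_f(\xx)$ from above at every interior point (Proposition \ref{propthird}).
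\item The discrete Laplacian of a convex function controls its distance to its supporting affine functions, and it telescopes when summed over a grid. This gives Theorem \ref{thupper} directly in dimension $d$ (Proposition \ref{propupper}).
\item Setting blocks of binary digits equal to zero produces enough points close to the creases (Lemma \ref{lemdigits}).
\end{itemize}

\begin{remark}
Several ingredients come from earlier work. The scheme of perturbing smooth functions, looking at points well approximated by dyadic numbers, and removing the points of smaller exponent by means of the upper estimate is that of \cite{BSmeas,BSmon,BS}; see also Jaffard \cite{Jaffard} for Besov spaces. Our $u_n$ below is a piecewise affine variant of a perturbation in \cite{BS}, and $v_n$ is a variant of the boundary perturbation used there. Counting the cubes which carry a large coefficient is the standard way to bound a spectrum, and testing regularity by finite differences is classical. So are sets defined by digit restrictions, see \cite[Chapter 1]{BP}. The simplification lies in Lemma \ref{lemsecond} and Propositions \ref{propthird} and \ref{propupper}, which remove the passage through derivatives, slices and monotone functions.
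\end{remark}

\section{Preliminary results}

\subsection{Notation and standard facts}

We write $\xx=(x_1,\dots,x_d)$ and $t_+=\max(t,0)$, and $\ee_1,\dots,\ee_d$ is the standard basis of $\R^d$. Exponents and dimensions do not depend on the norm, and we take
\[
|\xx|=|x_1|+\dots+|x_d|.
\]
The closed ball $\overline B(\zz,r)$ is then the convex hull of the $2d$ points $\zz\pm r\ee_j$. For $n\geq1$ we put $Q_n=[2^{-n},1-2^{-n}]^d$.

Every $f\in\CC$ is Lipschitz on each $Q_n$, and has at each $\xx\in(0,1)^d$ a supporting affine function $\ell_\xx$, meaning that $\ell_\xx\leq f$ on $Q$ and $\ell_\xx(\xx)=f(\xx)$; see \cite[Theorems 10.4 and 23.4]{Rock}. In particular,
\begin{equation}\label{eqone}
h_f(\xx)\geq1\qquad\text{for all }\xx\in(0,1)^d.
\end{equation}

We also use the mass distribution principle \cite[Chapter 1]{BP}: if $\mu$ is a Borel probability measure and $\mu(U)\leq C(\diam U)^\beta$ for all Borel sets $U$ of small diameter, then $\cH^\beta(F)>0$ whenever $\mu(F)>0$. As usual, $\cH^0$ is the counting measure.

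\subsection{Two lemmas on convex functions}

The first lemma is well known.

\begin{lemma}\label{lemsmooth}
The set $\CC\cap C^\infty(Q)$ is dense in $\CC$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth probability density with compact support in $(0,1)^d$. For $f\in\CC$, $0<\ep<1$ and $\xx\in Q$, put
\[
f_\ep(\xx)=\int_Q f\big((1-\ep)\xx+\ep\yy\big)\psi(\yy)\,d\yy .
\]
This function is convex, and it tends to $f$ uniformly as $\ep\to0$. It is smooth because it equals $\ep^{-d}\int_Qf(\zz)\psi\big((\zz-(1-\ep)\xx)/\ep\big)\,d\zz$.
\end{proof}

The second lemma concerns the discrete Laplacian
\[
D_rf(\zz)=\sum_{j=1}^d\big(f(\zz+r\ee_j)+f(\zz-r\ee_j)-2f(\zz)\big),
\]
which is non-negative when $f$ is convex.

\begin{lemma}\label{lemsecond}
Let $f\in\CC$ and $\overline B(\zz,r)\subset(0,1)^d$. If $|\xx-\zz|\leq r/2$ and $|\yy|\leq r/2$, then
\[
0\leq(f-\ell_\xx)(\xx+\yy)\leq2D_rf(\zz).
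\]
\end{lemma}

\begin{proof}
The function $g=f-\ell_\zz$ is convex and non-negative, and its values at the points $\zz\pm r\ee_j$ add up to $D_rf(\zz)$. Hence $0\leq g\leq D_rf(\zz)$ on $\overline B(\zz,r)$. Since $f-\ell_\xx\geq0$, we get
\begin{align*}
(f-\ell_\xx)(\xx+\yy)&\leq(f-\ell_\xx)(\xx+\yy)+(f-\ell_\xx)(\xx-\yy)\\
&=f(\xx+\yy)+f(\xx-\yy)-2f(\xx)\\
&=g(\xx+\yy)+g(\xx-\yy)-2g(\xx)\leq2D_rf(\zz).\qedhere
\end{align*}
\end{proof}

\section{Pointwise exponents of typical convex functions}

For $n\geq1$ and $\xx\in Q$, define
\[
u_n(\xx)=\frac1{n2^n}\sum_{k=1}^{2^n-1}(x_1-k2^{-n})_+,\qquad
v_n(\xx)=\frac1n\big(1-2^n\dist(\xx,\partial Q)\big)_+ .
\]
Both functions take values in $[0,1/n]$. Both are convex, since $\dist(\xx,\partial Q)=\min_j\min(x_j,1-x_j)$ is concave. Moreover, $u_n$ is $1$-Lipschitz, while $v_n=1/n$ on $\partial Q$ and $v_n=0$ on $Q_n$.

Let $\cS_n$ be the set of those $g\in\CC\cap C^\infty(Q)$ whose partial derivatives of orders $1$ to $3$ are bounded by $n$ in absolute value. Put
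\[
\cU_n=\bigcup_{g\in\cS_n}\big\{f\in\CC:\|f-g-u_n-v_n\|<2^{-n^2}\big\},\qquad
\cG=\bigcap_{m\geq1}\bigcup_{n\geq m}\cU_n .
\]
A smooth convex $g$ belongs to $\cS_n$ for all large $n$, and $g+u_n+v_n\to g$. By Lemma \ref{lemsmooth}, each of the open sets $\bigcup_{n\geq m}\cU_n$ is therefore dense. By Baire's theorem, $\cG$ is a dense $G_\delta$ set.

For $f\in\cG$ the set $N_f=\{n:f\in\cU_n\}$ is infinite, and for $n\in N_f$ we can write
\begin{equation}\label{eqdec}
f=g_n+u_n+v_n+w_n,\qquad g_n\in\cS_n,\quad\|w_n\|<2^{-n^2}.
\end{equation}

The term $v_n$ determines the exponent on the boundary.

\begin{proposition}\label{propboundary}
If $f\in\cG$ and $\xx\in\partial Q$, then $h_f(\xx)=0$.
\end{proposition}

\begin{proof}
Choose $\yy_n\in Q_n$ with $|\yy_n-\xx|\leq d2^{-n}$. As $g_n+u_n$ is $(n+1)$-Lipschitz, \eqref{eqdec} gives, for large $n\in N_f$,
\[
f(\xx)-f(\yy_n)\geq\frac1n-(n+1)d2^{-n}-2\cdot2^{-n^2}\geq\frac1{2n}.
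\]
If $f$ belonged to $C^h(\xx)$ for some $h\in(0,1)$, the left-hand side would be $O(2^{-nh})$, which is impossible.
\end{proof}

The term $u_n$ bounds the exponent in the interior.

\begin{proposition}\label{propthird}
Let $f\in\cG$, $\xx\in(0,1)^d$ and $0<\sigma\leq1$. If
\begin{equation}\label{eqapprox}
\dist(x_1,2^{-n}\Z)\leq2^{-n/\sigma}
\end{equation}
for infinitely many $n\in N_f$, then $h_f(\xx)\leq1+\sigma$. In particular, $h_f\leq2$ everywhere in $(0,1)^d$.
\end{proposition}

\begin{proof}
Let $n\in N_f$ be large and satisfy \eqref{eqapprox}. Put $r=\frac122^{-n/\sigma}$, so that $2r\leq2^{-n}$ and $r^\sigma\leq2^{-n}$. Let $\zz$ be obtained from $\xx$ by replacing $x_1$ with a nearest point of $2^{-n}\Z$, and consider the third difference
\[
T\varphi=\varphi(\zz+r\ee_1)-3\varphi(\zz)+3\varphi(\zz-r\ee_1)-\varphi(\zz-2r\ee_1).
\]
For smooth $\varphi$, the number $T\varphi$ is $r^3$ times an average of $\partial_1^3\varphi$. The four points involved are within $4r$ of $\xx$, so they lie in $Q_n$ when $n$ is large. Thus, for large $n$,
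\[
|Tg_n|\leq nr^3,\qquad Tv_n=0,\qquad|Tw_n|\leq8\cdot2^{-n^2}\leq r^3 .
\]
All the functions $t\mapsto(t-k2^{-n})_+$ appearing in $u_n$ are affine on $[z_1-2r,z_1+r]$, except the one with $k2^{-n}=z_1$, whose third difference is $r$. Hence $Tu_n=r2^{-n}/n\geq r^{1+\sigma}/n$, and \eqref{eqdec} yields
\begin{equation}\label{eqthird}
Tf\geq\frac{r^{1+\sigma}}n-(n+1)r^3 .
\end{equation}

Suppose that $h_f(\xx)>1+\sigma$. Then $f\in C^h(\xx)$ for some $h\in(1+\sigma,3)$. Since $T$ annihilates the polynomials of degree at most $2$, we have $Tf\leq Cr^h$ with $C$ independent of $n$. By \eqref{eqthird},
\[
1\leq Cn\,r^{h-1-\sigma}+n(n+1)\,r^{2-\sigma}.
\]
As $r\leq2^{-n}$, the right-hand side tends to $0$, a contradiction.

The last assertion follows because \eqref{eqapprox} always holds for $\sigma=1$.
\end{proof}

\section{The upper estimate}

In this section $f$ is an arbitrary element of $\CC$.

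\begin{proposition}\label{propupper}
For every $h\geq1$ we have $\dim E_f^{\leq}(h)\leq d+h-2$.
\end{proposition}

\begin{proof}
Since $\dim\partial Q=d-1$, it suffices to fix $p\geq2$ and $\alpha>h$, and to show that
\begin{equation}\label{eqgoal}
\dim\big(E_f^{\leq}(h)\cap Q_p\big)\leq d+\alpha-2.
\end{equation}
Let $L$ be a Lipschitz constant of $f$ on $Q_{p+1}$. Take $n$ so large that $r=r_n=d2^{-n}$ is at most $2^{-p-1}$. Divide $Q_p$ into closed dyadic cubes of side $2^{-n}$, and let $Z_n$ be the set of their centers. Each point of such a cube is within $r/2$ of its center.

For each $j$, the set $Z_n$ splits into at most $d2^{n(d-1)}$ arithmetic progressions of step $r\ee_j$. Along a progression running from $\zz$ to $\zz'$, the $j$-th terms of $D_rf$ telescope to
\[
\big(f(\zz'+r\ee_j)-f(\zz')\big)-\big(f(\zz)-f(\zz-r\ee_j)\big)\leq2Lr .
\]
Summing over the progressions and over $j$, we obtain
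\[
\sum_{\zz\in Z_n}D_rf(\zz)\leq2d^3L\,2^{n(d-2)} .
\]
Call a cube \emph{bad} if its center $\zz$ satisfies $D_rf(\zz)>2^{-n\alpha}$. Since $D_rf\geq0$, there are at most $2d^3L\,2^{n(d+\alpha-2)}$ bad cubes of side $2^{-n}$.

Suppose that $\xx\in Q_p$ lies in bad cubes for only finitely many $n$. Given a small $\yy\neq\mathbf0$, choose $n$ with $r_n/4<|\yy|\leq r_n/2$. Lemma \ref{lemsecond}, applied at the center of a cube of side $2^{-n}$ containing $\xx$, gives
\[
0\leq(f-\ell_\xx)(\xx+\yy)\leq2\cdot2^{-n\alpha}\leq2(4|\yy|)^\alpha .
\]
So $h_f(\xx)\geq\alpha>h$.

Consequently, for every large $m$, the bad cubes with $n\geq m$ cover $E_f^{\leq}(h)\cap Q_p$. If $\beta>d+\alpha-2$, the sum of the $\beta$-th powers of their diameters is $O\big(\sum_{n\geq m}2^{n(d+\alpha-2-\beta)}\big)$, which tends to $0$ as $m\to\infty$. This proves \eqref{eqgoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
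For $h<1$ we have $E_f(h)\subset\partial Q$ by \eqref{eqone}. Proposition \ref{propupper} covers $1\leq h\leq2$, and the bound for $h>2$ is trivial.
\end{proof}

\section{The lower estimate}

It remains to find many points satisfying \eqref{eqapprox}.

\begin{lemma}\label{lemdigits}
Let $N\subset\N$ be infinite and $0\leq s<1$. Let $F$ be the set of those $\xx\in(0,1)^d$ which, for every $\sigma\in(s,1]$, satisfy \eqref{eqapprox} for infinitely many $n\in N$. Then $\cH^{d-1+s}(F)>0$.
\end{lemma}

\begin{proof}
Fix numbers $s_k\in(s,1)$ tending to $s$, and let $m_0=0$. For $k=1,2,\dots$ choose $n_k\in N$ so large that, with $m_k=\lceil n_k/s_k\rceil$,
\begin{equation}\label{eqchoice}
n_k-m_{k-1}>s\,m_k .
\end{equation}
This is possible because $s/s_k<1$. Note that $m_{k-1}<n_k<m_k$. Put
\[
A=\N\cap\bigcup_{k\geq1}(m_{k-1},n_k],\qquad a(q)=\#\big(A\cap[1,q]\big).
\]
The sequence $a(q)-sq$ increases on $[m_{k-1},n_k]$ and does not increase on $[n_k,m_k]$. It vanishes at $0$ and, by \eqref{eqchoice}, is positive at $m_1,m_2,\dots$. Hence $a(q)\geq sq$ for every integer $q\geq0$.

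Let $X=\sum_{i\in A}\omega_i2^{-i}$, where the $\omega_i$ are independent and uniform in $\{0,1\}$. Let $\mu$ be the product of the law of $X$ and Lebesgue measure on $(0,1)^{d-1}$. Almost surely $0<X<1$. The binary digits of $X$ in the positions $n_k+1,\dots,m_k$ vanish, so
\[
\dist(X,2^{-n_k}\Z)\leq2^{-m_k}\leq2^{-n_k/s_k}\qquad\text{for all }k.
\]
Since $s_k\to s$, it follows that $\mu(F)=1$.

A half-open dyadic interval of length $2^{-q}$ prescribes the first $q$ binary digits, so it contains $X$ with probability at most $2^{-a(q)}\leq2^{-sq}$. Thus each half-open dyadic cube of side $2^{-q}$ has $\mu$-measure at most $2^{-q(d-1+s)}$. A set of diameter less than $2^{-q}$ meets at most $2^d$ of these cubes. Therefore $\mu(U)\leq C(\diam U)^{d-1+s}$ for all Borel sets $U$ of diameter less than $1$, and the mass distribution principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtypical}]
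Let $f\in\cG$. By Proposition \ref{propboundary}, $h_f=0$ on $\partial Q$. By \eqref{eqone} and Proposition \ref{propthird}, $1\leq h_f\leq2$ on $(0,1)^d$. So $E_f(0)=\partial Q$, which has dimension $d-1$, and $E_f(h)=\emptyset$ for $h\notin\{0\}\cup[1,2]$.

Now fix $h\in[1,2]$. We have
\[
\cH^{d+h-2}\big(E_f^{\leq}(h)\cap(0,1)^d\big)>0 .
\]
Indeed, for $h=2$ this set is all of $(0,1)^d$. For $h<2$ it contains, by Proposition \ref{propthird}, the set $F$ of Lemma \ref{lemdigits} with $N=N_f$ and $s=h-1$.

On the other hand, the interior points with $h_f<h$ form an $\cH^{d+h-2}$-null set. For $h=1$ there are no such points. For $h>1$ they are covered by the sets $E_f^{\leq}(h')$ with rational $h'\in[1,h)$, each of which has dimension less than $d+h-2$ by Proposition \ref{propupper}.

Hence $\cH^{d+h-2}(E_f(h))>0$. Together with Theorem \ref{thupper}, this gives $d_f(h)=d+h-2$.
\end{proof}

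\begin{thebibliography}{10}

\bibitem{BP}
C.~J. Bishop and Y.~Peres.
\newblock {\em Fractals in Probability and Analysis}.
\newblock Cambridge University Press, 2017.

\bibitem{Bhull}
Z.~Buczolich.
\newblock Multifractal properties of convex hulls of typical continuous functions.
\newblock arXiv:1603.09162, 2016.

\bibitem{BN}
Z.~Buczolich and J.~Nagy.
\newblock H\"older spectrum of typical monotone continuous functions.
\newblock {\em Real Anal. Exchange}, 26(1):133--156, 2000.

\bibitem{BSmeas}
Z.~Buczolich and S.~Seuret.
\newblock Typical Borel measures on $[0,1]^d$ satisfy a multifractal formalism.
\newblock {\em Nonlinearity}, 23(11), 2010. arXiv:1009.0639.

\bibitem{BSmon}
Z.~Buczolich and S.~Seuret.
\newblock Multifractal spectrum and generic properties of functions monotone in several variables.
\newblock {\em J. Math. Anal. Appl.}, 382(1):110--126, 2011.

\bibitem{BS}
Z.~Buczolich and S.~Seuret.
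\newblock Multifractal properties of typical convex functions.
\newblock arXiv:1704.02816, 2017.

\bibitem{Gruber}
P.~M. Gruber.
\newblock Die meisten konvexen K\"orper sind glatt, aber nicht zu glatt.
\newblock {\em Math. Ann.}, 229(3):259--266, 1977.

\bibitem{Jaffard}
S.~Jaffard.
\newblock On the Frisch--Parisi conjecture.
\newblock {\em J. Math. Pures Appl.}, 79(6):525--552, 2000.

\bibitem{KN}
V.~Kl\'{\i}ma and I.~Netuka.
\newblock Smoothness of a typical convex function.
\newblock {\em Czechoslovak Math. J.}, 31(4):569--572, 1981.

\bibitem{Rock}
R.~T. Rockafellar.
\newblock {\em Convex Analysis}.
\newblock Princeton University Press, 1970.

\end{thebibliography}

\end{document}
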